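\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Generalized complex four-manifolds\\ beyond the stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:}
We construct closed four-manifolds which admit generalized complex structures, but
none that is stable or of constant type. The structures come from a normal form which
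turns a symplectic surface of negative self-intersection into a multiple component of
the type change locus. The same construction realises the Chern numbers of every almost
complex four-manifold by a connected generalized complex one.

\section{Introduction}

Generalized complex structures were introduced by Hitchin \cite{H} and Gualtieri
\cite{Gu} as a common framework for complex and symplectic geometry. Their basic
pointwise invariant is the type, which counts the complex directions. Where the type is
locally constant, the structure is a product of a complex and a symplectic one
\cite{Gu}. Cort\'es and David \cite{CD} extended this Darboux theorem to transitive
Courant algebroids. They encode the $(1,0)$-bundle by explicit data, among them a
distribution $W$ and a complex $2$-form $\epsilon$ on $W$, and normalise these data in
turn. In their last step a closed imaginary term of $\epsilon$, which a $B$-field cannot
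remove, is absorbed with the help of the remaining data. Here we consider a
global existence problem. We work on exact Courant algebroids, near the locus where the
type jumps, and the imaginary terms are absorbed by a pole of $\epsilon$.

In dimension four, type change produces generalized complex manifolds which are neither
complex nor symplectic. The first was found by Cavalcanti and Gualtieri \cite{CG1}, and
many others followed \cite{CG2,To,GH,CKW1,CKW2}. All of these manifolds carry
structures of the following kind \cite{CG3}.

\begin{defn}
A generalized complex structure is {\sf stable} if the projection of its pure spinor
line bundle onto forms of degree zero, viewed as a section of the dual line bundle, is
transverse to the zero section.
\end{defn}

Cavalcanti and Wensink \cite[Section 5]{CW} recently pointed out that every compact
four-manifold known to be generalized complex has a structure which is stable or of
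constant type, and they found almost complex four-manifolds which have neither. This
leaves the question of whether the two classes account for all generalized complex
four-manifolds. If they did, the existence problem in dimension four would reduce to
them. We show that they do not (see Theorem \ref{main-thm}).\\

{\bf Structure of the paper.}
In Section \ref{prelim-section} we recall the data $(W,\epsilon)$ and use them to
reduce our constructions to symplectic forms with meromorphic singularities.

In Section \ref{normal-section} we turn a symplectic surface $\Sigma$ of genus
$g\geq 2$ and self-intersection $-k<0$, where $k$ divides $2g-2$, into a pole of
$\epsilon$ of order $1+(2g-2)/k$. Afterwards the symplectic form can be perturbed by
any cohomology class of the complement of $\Sigma$. A null-homologous Lagrangian torus
which is essential in this complement thus becomes symplectic.

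In Section \ref{example-section} we perform a surgery on such a torus in
$(B\times S^{2})\#\CPb$, where $B$ is a surface of genus $h$. The surgery replaces a
copy of $S^{1}\times D^{3}$ by $S^{1}\times P^{\circ}$, where $P^{\circ}$ is the
Poincar\'e homology sphere minus an open ball. We denote the result by $M_{h}$.

In Section \ref{stable-section} we compare the self-intersection of the type change
locus of a stable structure with the Euler characteristic $\chi$ and the signature
$\sigma$. In Section \ref{proof-section} we bound the self-intersection of tori in
$M_{h}$ and obtain our main result.

\begin{thm}\label{main-thm}
For every $h\geq 3$ the closed four-manifold $M_{h}$, which has $b_{1}=2h$, has the
following properties.
\begin{enumerate}
\item It admits a generalized complex structure of type $2$ along a surface of genus
$2h-1$ and of type $0$ elsewhere. Near this surface the structure is given by a
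holomorphic Poisson tensor which vanishes there to order $4h-3$.
\item It admits no stable generalized complex structure and no generalized complex
structure of constant type, for any twisting $3$-form and either orientation.
\end{enumerate}
\end{thm}

In Section \ref{cor-section} we give two further applications. Cavalcanti, Klaasse and
Witte \cite{CKW1,CKW2} showed that
$$
Y_{n,m,l}:=n\CP\,\#\,m\CPb\,\#\,l(S^{1}\times S^{3})
$$
is generalized complex if $n+l$ is odd and $\chi(Y_{n,m,l})\geq 0$. The parity
condition says that $\chi+\sigma\equiv 0 \pmod 4$, which holds on every closed almost
complex four-manifold. Our construction has no restriction on the sign of $\chi$, and
it settles the geography problem for generalized complex four-manifolds.

\begin{cor}\label{geography}
Any integers $\chi_{0},\sigma_{0}$ with $\chi_{0}+\sigma_{0}\equiv 0\pmod 4$ are the
Euler characteristic and the signature of a closed connected generalized complex
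four-manifold.
\end{cor}

\begin{cor}\label{sums}
If $n\geq 1$, $m\geq n+2$ and $n+l$ is odd, then $Y_{n,m,l}$ admits a generalized
complex structure.
\end{cor}

The appendix contains two classical tools, in the form in which we use them.

\section{Preliminary material}\label{prelim-section}

\begin{ass}{\rm
Unless stated otherwise, four-manifolds are closed, connected and oriented, surfaces in
them are closed, oriented and embedded, and cohomology has real coefficients. Homology
classes are identified with their Poincar\'e duals. Generalized complex structures live
on $TM\oplus T^{*}M$, with the bracket twisted by a closed $3$-form $H$ which is not
fixed in advance.}
\end{ass}

At each point, the $(1,0)$-bundle of a generalized almost complex structure has the form
$$
L(W,\epsilon)=\{X+\xi\mid X\in W,\ \xi\vert_{W}=i_{X}\epsilon\},\qquad
W\subset (TM)^{\C},\quad \epsilon\in\Lambda^{2}W^{*},
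$$
where $W+\bar W=(TM)^{\C}$ and $\im\epsilon$ is non-degenerate on
$\Delta:=W\cap\bar W\cap TM$. The {\sf type} is the codimension of $W$. Where it is
constant, the structure is integrable if and only if $W$ is involutive and
$H+d\epsilon=0$ on $W$. This description is due to Gualtieri \cite{Gu}. It is the case
$\mathfrak{g}=0$ of \cite{CD}, up to a factor $2$ in $\epsilon$.

If the type is $0$, then $\im\epsilon$ is symplectic, and $B$-fields change only
$\re\epsilon$. On a four-manifold, constant type $2$ means that $W$ is the
$(0,1)$-bundle of a complex structure. If the type is constantly $1$, then $\Delta$ and
$TM/\Delta$ are oriented plane bundles.

\begin{defn}
Let $D$ be a surface in a four-manifold $M$. A symplectic form $\omega$ on
$M\setminus D$, inducing the given orientation, is {\sf admissible} if some
neighbourhood $U$ of $D$ has a complex structure and a meromorphic $2$-form $\Omega$,
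without zeros and with polar set $D$, such that $\omega=\im\Omega$ on $U\setminus D$.
\end{defn}

\begin{lem}\label{gluing}
An admissible form $\omega$ gives a generalized complex structure on $M$, of type $2$
along $D$ and of type $0$, with $\im\epsilon=\omega$, on $M\setminus D$.
\end{lem}

\begin{proof}
The inverse $\pi$ of $X\mapsto i_{X}\Omega$ is a holomorphic Poisson tensor on $U$
which vanishes exactly on $D$. The smooth bundle
$$
T^{0,1}U\oplus\{\pi(\xi)+\xi\mid \xi\in (T^{1,0}U)^{*}\}
$$
has data $((TU)^{\C},\Omega)$ off $D$ and $(T^{0,1}U,0)$ on $D$. So it is a generalized
almost complex structure. It is integrable for $H=0$ off $D$, hence on all of $U$. Let
$\rho$ be a function with compact support in $U$, equal to $1$ near $D$. On
$M\setminus D$ put
\begin{equation}\label{data}
W=(TM)^{\C},\qquad \epsilon=\rho\re\Omega+\sqrt{-1}\,\omega,\qquad
H=-d(\rho\re\Omega).
\end{equation}
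These data are integrable. Near $D$ we have $\epsilon=\Omega$ and $H=0$, so they extend
over $D$.
\end{proof}

Conversely, a generically symplectic generalized complex structure on a closed
four-manifold is $B$-field equivalent to a holomorphic Poisson structure near the whole
locus $D$ of type $2$ \cite[Theorem 1]{BCL}. Stability then means that the Poisson
tensor vanishes transversally. Hence, for a stable structure, $\im\epsilon$ is
admissible and $\Omega$ has simple poles.

The following operations take place away from $D$. The second is Gompf's symplectic sum
\cite{Go} and the third is the surgery of Cavalcanti and Gualtieri \cite{CG1}.

\begin{lem}\label{operations}
Let $\omega$ be admissible on $M\setminus D$. The following manifolds have admissible
forms:

i) the blow-up $M\#\CPb$;

ii) the sum of $M$ and a closed symplectic four-manifold $M'$ along symplectic tori
$T\subset M\setminus D$ and $T'\subset M'$ of self-intersection zero, for any
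orientation-preserving identification $T\cong T'$ and any orientation-reversing
identification of the normal bundles;

iii) the manifold obtained by removing a tubular neighbourhood
$S^{1}\times S^{1}\times D^{2}$ of such a torus $T$, parametrised in any way, and
gluing in $D^{2}\times S^{1}\times \partial D^{2}$ by the identity of the boundary.
\end{lem}

\begin{proof}
For i) use a small symplectic blow-up. For ii) rescale the form on $M'$ so that the
tori have the same area, and apply \cite[Theorem 1.4]{Go}, which changes $\omega$ only
near $T$.

For iii), let $x,y,\varphi\in\R/2\pi\Z$ be the three angles. By the symplectic
neighbourhood theorem we may assume, after an isotopy and changes of sign of the
angles, that $\omega=A\,dx\wedge dy+ds\wedge d\varphi$ near $T$. Here $A>0$, and
$s\in[0,s_{0})$ is half the squared radius in $D^{2}$. Delete $T$ and extend this
formula to all $s<s_{0}$. With $w=e^{s+\sqrt{-1}x}$ and $z=Ay+\sqrt{-1}\varphi$ it
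becomes $\omega=\im(w^{-1}dw\wedge dz)$. Adding the elliptic curve $w=0$ gives the
required manifold.
\end{proof}

\section{A normal form along negative symplectic surfaces}\label{normal-section}

In this section $(X,\omega)$ is a symplectic four-manifold and $\Sigma\subset X$ is a
symplectic surface, possibly disconnected. We assume that each component has genus
$g\geq 2$ and self-intersection $-k<0$, where $n:=(2g-2)/k$ is an integer.

The next proof combines the tautological $1$-form of $T^{*}\Sigma$ with a connection
form. The same pair of forms underlies McDuff's symplectic manifolds with disconnected
convex boundary \cite{McD2}.

\begin{prop}\label{pole}
There is an admissible form $\omega'$ on $X\setminus\Sigma$, with a pole of order $n+1$
along each component, which equals $\omega$ outside any prescribed neighbourhood of
$\Sigma$.
\end{prop}

\begin{proof}
We may treat one component at a time. Give $\Sigma$ a complex structure. Since
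$\mathrm{Pic}^{0}(\Sigma)$ is divisible, there is a holomorphic line bundle
$p:N\to\Sigma$ of degree $-k$ with an isomorphism $N^{-n}\cong K_{\Sigma}$. Let
$\lambda$ be the pullback of the tautological $1$-form under the map
$N\setminus\Sigma\to K_{\Sigma}$, $v\mapsto v^{-n}$. Let $z$ be a local coordinate on
$\Sigma$ and let $w$ be the fibre coordinate given by a frame $e$ with $e^{-n}=dz$.
Then
\begin{equation}\label{model}
\lambda=w^{-n}dz,\qquad \Omega:=d\lambda=n\,w^{-n-1}dz\wedge dw .
\end{equation}

Choose a Hermitian metric of negative curvature on $N$, with norm function $r$. Put
$d^{c}=\sqrt{-1}(\bar\partial-\partial)$ and $\vartheta=d^{c}\log r$, so that
$d\vartheta=p^{*}\omega_{\Sigma}$ for a positive area form $\omega_{\Sigma}$. For $A>0$
let $\alpha=(A+r^{2})\vartheta$. The form
$$
\eta:=d\alpha=(A+r^{2})\,p^{*}\omega_{\Sigma}+2\,dr\wedge d^{c}r
=A\,p^{*}\omega_{\Sigma}+\tfrac{1}{2}dd^{c}r^{2}
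$$
extends to a K\"ahler form on $N$. Choose $A$ with
$\int_{\Sigma}\eta=\int_{\Sigma}\omega$. The symplectic neighbourhood theorem
identifies $(\{r\leq r_{0}\},\eta)$, for small $r_{0}$, with a neighbourhood of
$\Sigma$ in $(X,\omega)$ contained in the prescribed one.

Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and supported in
$[0,1)$. For $\delta>0$ and $0<t<r_{0}/2$ define
$$
\omega':=d\big((1-\rho(r/t))\,\alpha+\delta\,\rho(r/r_{0})\im\lambda\big)
\qquad\text{on }\{0<r\leq r_{0}\},
$$
and extend it by $\omega$. We check that $\omega'$ is non-degenerate in four regions.

On the compact set $\{r_{0}/2\leq r\leq r_{0}\}$ it does not depend on $t$ and tends to
$\eta$ as $\delta\to 0$. Fix $\delta$ so small that it is non-degenerate there.

On $\{t\leq r\leq r_{0}/2\}$ we have $\omega'=\eta+\delta\im\Omega$. As $\eta$ has
bidegree $(1,1)$ and $\Omega$ has bidegree $(2,0)$,
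$$
(\omega')^{2}=\eta^{2}+\tfrac{1}{2}\delta^{2}\,\Omega\wedge\bar\Omega>0 .
$$

To treat $\{t/2\leq r\leq t\}$, let $m_{t}$ be multiplication by $t$ in the fibres of
$N$. Then $m_{t}^{*}\vartheta=\vartheta$ and $m_{t}^{*}\Omega=t^{-n}\Omega$. On the
compact set $\{1/2\leq r\leq 1\}$ we therefore have
$$
t^{n}m_{t}^{*}\omega'
=\delta\im\Omega+t^{n}\,d\big((1-\rho(r))(A+t^{2}r^{2})\vartheta\big).
$$
Since $n\geq 1$, this tends uniformly to $\delta\im\Omega$ as $t\to 0$. So it is
non-degenerate for small $t$.

Finally, $\omega'=\im(\delta\Omega)$ on $\{0<r\leq t/2\}$. By (\ref{model}), $\omega'$
is admissible.
\end{proof}

Gompf \cite[Lemma 1.6]{Go} observed that a homologically essential Lagrangian surface
becomes symplectic after a perturbation of the form. Once $\Sigma$ is a pole, it is
enough that the surface be essential in $X\setminus\Sigma$.

\begin{prop}\label{perturb}
Let $T_{1},\ldots,T_{\ell}\subset X\setminus\Sigma$ be disjoint Lagrangian tori, each of
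them non-zero in $H_{2}(X\setminus\Sigma;\R)$. Then $X\setminus\Sigma$ has an
admissible form, with the same pole orders as in Proposition \ref{pole}, for which all
the $T_{j}$ are symplectic.
\end{prop}

\begin{proof}
Take $\omega'$ as in Proposition \ref{pole}, equal to $\omega$ near the tori. Choose a
class $c\in H^{2}(X\setminus\Sigma)$ which is non-zero on every $T_{j}$.

Consider a component of $\Sigma$, with the notation of the previous proof. As the Euler
class of $N$ is non-zero, the Gysin sequence shows that integration over the circles in
the fibres is an isomorphism $H^{2}(N\setminus\Sigma)\to H^{1}(\Sigma)$. A holomorphic
$1$-form $\psi$ on $\Sigma$ defines a holomorphic $2$-form
$$
\Psi=p^{*}\psi\wedge\frac{dw}{w}
$$
on $N\setminus\Sigma$, because a change of frame changes $dw/w$ by a multiple of $dz$.
The fibre integral of $\im\Psi$ is $\pm 2\pi\re\psi$, and the forms $\re\psi$ represent
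all of $H^{1}(\Sigma)$. So we can choose $\psi$ such that $\im\Psi$ represents $c$ near
this component.

Adding exact forms, we find a representative $\zeta$ of $c$ which equals $\im\Psi$ near
each component of $\Sigma$ and restricts to a nowhere vanishing $2$-form on each
$T_{j}$. Near $\Sigma$, on a neighbourhood independent of $s\in\R$,
$$
\omega'+s\zeta=\im(\delta\Omega+s\Psi).
$$
By (\ref{model}), $\Psi/\Omega$ is a holomorphic function vanishing on $\Sigma$. Hence,
for small $s$, the form $\delta\Omega+s\Psi$ has no zeros on a fixed neighbourhood of
$\Sigma$, and it has the same pole order as $\Omega$. On the compact complement of this
neighbourhood, $\omega'+s\zeta$ is also non-degenerate for small $s$. Its restriction
to $T_{j}$ is $s\zeta\vert_{T_{j}}$, so any small $s\neq 0$ will do.
\end{proof}

\section{The manifolds $M_{h}$}\label{example-section}

Let $B$ be a compact Riemann surface of genus $h\geq 2$, with a standard system of
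simple closed curves $a_{1},b_{1},\ldots,a_{h},b_{h}$. Let $\tilde B\to B$ be the
connected double cover obtained by gluing two copies of $B$ cut along $a_{1}$, and let
$\iota$ be its deck transformation. Let $\tilde a$ and $\tilde b$ be the lifts of
$a_{2}$ and $b_{2}$ to one of the two copies. Consider the ruled surface
$$
R=(\tilde B\times\mathbb{CP}^{1})/\Z_{2}\longrightarrow B,\qquad
(x,u)\sim(\iota x,1/u).
$$
An invariant product K\"ahler form descends to $R$. The image of $\tilde B\times\{0\}$
is a smooth curve of genus $2h-1$ and self-intersection zero. Blow up one point of this
curve, not lying over $a_{2}\cup b_{2}$. We obtain a K\"ahler surface
$X_{h}\cong(B\times S^{2})\#\CPb$, whose K\"ahler form we take to agree with that of
$R$ outside a small neighbourhood of the exceptional curve. The proper transform
$\Sigma$ of the curve has self-intersection $-1$. So Section \ref{normal-section}
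applies, with $n=4h-4$.

The image $T$ of $\tilde a\times\{|u|=1\}$ is a Lagrangian torus in
$X_{h}\setminus\Sigma$. It is a rim torus of $\Sigma$, in the terminology of
\cite{FS1}.

\begin{lem}\label{essential}
There is an admissible form on $X_{h}\setminus\Sigma$, with a pole of order $4h-3$, for
which $T$ is symplectic.
\end{lem}

\begin{proof}
Let $\beta_{0}$ be a closed $1$-form on $\tilde B$, dual to $\tilde b$ and supported
near it. Put $\beta=\beta_{0}-\iota^{*}\beta_{0}$. The closed form
$\beta\wedge d\arg u$ on $\tilde B\times\C^{*}$ is invariant under $\Z_{2}$, and it
vanishes near the fibre which is blown up. So it defines a closed form on
$X_{h}\setminus\Sigma$. Its integral over $T$ is $\pm 2\pi$, and Proposition
\ref{perturb} applies.
\end{proof}

Over an annulus around $a_{2}$, the manifold $X_{h}$ is
$S^{1}\times([0,1]\times S^{2})$. There $T=S^{1}\times\mu$, where $\mu$ is the equator
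of $\{1/2\}\times S^{2}$. Choose a closed $3$-ball $Q\subset(0,1)\times S^{2}$ which
contains $\mu$ as an unknot, and define
$$
M_{h}:=\big(X_{h}\setminus(S^{1}\times\mathrm{int}\,Q)\big)\cup_{S^{1}\times S^{2}}
(S^{1}\times P^{\circ}),
$$
with a product gluing map. The next proof identifies this operation with the knot
surgery of Fintushel and Stern \cite{FS2}, for a knot in the Poincar\'e sphere $P$.

\begin{prop}\label{existence}
For $h\geq 2$, the manifold $M_{h}$ has a generalized complex structure as in part 1 of
Theorem \ref{main-thm}.
\end{prop}

\begin{proof}
Since $P$ is obtained by surgery on a trefoil, it contains a knot $\kappa$ whose
exterior $C$ fibres over the circle, with fibre a punctured torus bounded by the
longitude. Filling $C$ along the longitude gives a torus bundle $\tau:Y\to S^{1}$, and
the core $\mu'$ of the filling is a section. Let $\nu$ be a closed $2$-form on $Y$
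which restricts to an area form on each fibre, and let $\theta$ be the coordinate on
$S^{1}$. For each choice of signs, $\pm d\theta\wedge d\tau\pm\nu$ is a symplectic form
on $S^{1}\times Y$, and $T'=S^{1}\times\mu'$ is a symplectic torus of self-intersection
zero.

Remove a tubular neighbourhood of $\mu$ from $Q$ and glue in $C$, sending the meridian
of $\mu$ to the longitude of $\kappa$, and the longitude of $\mu$ to the meridian of
$\kappa$. The exterior of $\mu$ in $Q$ is a punctured solid torus in which the
longitude of $\mu$ bounds a disc. So the result is $P^{\circ}$. The longitude of
$\kappa$ is also the meridian of $\mu'$. Hence the product of this operation with
$S^{1}$ is a sum of $X_{h}$ and $S^{1}\times Y$ along $T$ and $T'$. With suitable signs
it satisfies the orientation conditions of Lemma \ref{operations} ii). The claim now
follows from Lemmas \ref{essential}, \ref{operations} and \ref{gluing}.
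\end{proof}

A map $P^{\circ}\to Q$ which is the identity on the boundary induces a map
$q:M_{h}\to X_{h}$ of degree one. Let $f:M_{h}\to B$ be its composition with the
ruling.

\begin{lem}\label{topology}
i) We have $\chi(M_{h})=5-4h$, $b_{1}(M_{h})=2h$, $b^{+}(M_{h})=1$ and
$b^{-}(M_{h})=2$. The group $H_{2}(M_{h};\Z)$ has a basis $S,F,E$, where $F$ is the
pullback under $f$ of the generator of $H^{2}(B;\Z)$ and
$$
S\cdot F=1,\qquad F^{2}=F\cdot E=0,\qquad E^{2}=-1 .
$$

ii) Let $M'\to M_{h}$ be the pullback of a connected cover of $B$ of degree $d$. Then
$M'$ has torsion-free homology, $b_{2}(M')=d+2$ and $\sigma(M')=-d$.

iii) The group $\pi_{1}(M_{h})$ has non-trivial torsion.
\end{lem}

\begin{proof}
Let $X'$ be the corresponding cover of $X_{h}$. It is a ruled surface blown up at $d$
points. The map $M'\to X'$ collapses finitely many copies of $S^{1}\times P^{\circ}$
onto copies of $S^{1}\times Q$. Since $P^{\circ}$ is an integral homology ball, the
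Mayer--Vietoris sequence shows that this map is an isomorphism on integral homology. As
it has degree one, it preserves the intersection form. This proves ii), and the case
$d=1$ gives i).

By van Kampen's theorem,
$\pi_{1}(M_{h})=\pi_{1}(B)*_{\Z}(\Z\times\pi_{1}(P))$, where $\Z$ is generated by
$a_{2}$ and injects into both factors. So $\pi_{1}(M_{h})$ contains the group
$\pi_{1}(P)$, of order $120$.
\end{proof}

\begin{rem}{\rm
The structure on $M_{h}$ can be chosen with $H=0$. In Section \ref{normal-section},
give $\Sigma$ the complex structure of $\tilde B$ and take $c=[\beta\wedge d\arg u]$.
Then $\iota^{*}\psi=-\psi$. Every class $a\in H^{1}(M_{h})$ comes from $B$, so its
restriction to $\Sigma$ is $\iota$-invariant. By (\ref{data}) and Stokes' theorem,
$\int_{M_{h}}H\wedge a$ is a multiple of $\int_{\Sigma}\im\psi\wedge a=0$. Thus $H$ is
exact, and a $B$-field transformation removes it.}
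\end{rem}

\section{The type change locus of a stable structure}\label{stable-section}

The strategy of this section, which is to pass from a stable structure to a closed
symplectic manifold and to look for exceptional spheres, is that of Cavalcanti and
Wensink \cite{CW}. We claim no novelty for it, but we prove the inequality that we
need.

\begin{prop}\label{inequality}
Let $M$ have a stable generalized complex structure with non-empty type change locus
$D$, and orient $M$ by the symplectic form on $M\setminus D$. Then the components of
$D$ are tori and
$$
2\chi(M)+3\sigma(M)-D^{2}\geq -b^{-}(M).
$$
\end{prop}

\begin{proof}
By Section \ref{prelim-section}, the form $\omega=\im\epsilon$ equals $\im\Omega$ on a
complex neighbourhood $U$ of $D$, and $\Omega$ has simple poles. The residue of
$\Omega$ is a holomorphic $1$-form without zeros. So each component of $D$ is a torus
$\C/\Lambda$, on which the residue is $dz$.

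\smallskip
{\it Step 1: capping off.}
Identify a neighbourhood of this component with a disc bundle in its normal bundle,
with radius function $r$. Let $V$ generate the rotation of the fibres. Choose a
primitive $v\in\Lambda$ with $\re v>0$, and let $\tilde v$ be the horizontal lift of
the constant vector field $v$ for a unitary connection. In local holomorphic
coordinates with $D=\{w=0\}$ we have $\Omega=(1+O(r))\,w^{-1}dw\wedge dz$ and
\begin{align*}
dw(V)&=\sqrt{-1}\,w+O(r^{2}), & dz(V)&=O(r),\\
dw(\tilde v)&=O(r), & dz(\tilde v)&=v+O(r).
\end{align*}
Therefore $\omega(V,\tilde v)=\re v+O(r)$. It follows that a circle bundle of small
radius is fibred over $S^{1}$ by symplectic tori, namely the preimages of the closed
geodesics in the direction $v$.

Let $M_{0}$ be the complement of these small open disc bundles. By Lemma \ref{caps},
$(M_{0},\omega)$ embeds in a closed symplectic manifold
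$\hat M=M_{0}\cup\bigcup_{i}Z_{i}$ with $b^{+}(\hat M)\geq 2$, whose canonical class
$\hat K$ vanishes on each $Z_{i}$. Moreover, for some tame almost complex structure $J$
on $\hat M$, each $Z_{i}$ is fibred by irreducible $J$-holomorphic curves, and the
general fibre $F_{i}$ is a torus.

\smallskip
{\it Step 2: the square of $\hat K$.}
Let $\eta$ be a positive $(1,1)$-form on $U$. Let $\rho:M\to[0,1]$ have compact support
in $U$ and equal $1$ on the disc bundles. Since $\eta\wedge\omega=0$, the form
$\rho\eta+(1-\rho)\omega$ is non-degenerate on $M$, and on $M\setminus D$ the linear
homotopy from it to $\omega$ consists of non-degenerate forms. Let $K$ be its canonical
class. Then $K^{2}=2\chi(M)+3\sigma(M)$. The class $K+D$ vanishes on the disc bundles,
because $\Omega$ has divisor $-D$. In particular $K\cdot D=-D^{2}$.

Both $K+D$ and $\hat K$ are thus induced by classes
$x,y\in H^{2}(M_{0},\partial M_{0})$. These have the same image in $H^{2}(M_{0})$,
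namely the canonical class of $\omega$. Hence $x^{2}=x\cdot y=y^{2}$, and
\begin{equation}\label{square}
\hat K^{2}=(K+D)^{2}=2\chi(M)+3\sigma(M)-D^{2}.
\end{equation}

\smallskip
{\it Step 3: exceptional spheres.}
Let $E_{1},\ldots,E_{e}$ be the classes of disjoint exceptional spheres in $\hat M$
whose blow-down is minimal \cite{McD1}. By Taubes \cite{Ta}, the canonical class of a
minimal symplectic four-manifold with $b^{+}>1$ has non-negative square. So
$\hat K^{2}\geq -e$, and by (\ref{square}) it remains to prove that $e\leq b^{-}(M)$.

The canonical class of the minimal model is a Seiberg--Witten basic class \cite{Ta}. By
the blow-up formula, $\hat K$ and $\hat K-2E_{j}$ are basic classes of $\hat M$. By the
adjunction inequality, basic classes vanish on embedded tori of self-intersection zero
(see \cite[Section 2.4]{GS} for both facts). Hence $E_{j}\cdot F_{i}=0$.

For every tame almost complex structure, an exceptional class is represented by a
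connected, possibly reducible, holomorphic curve \cite{McD1}. Take such a
$J$-holomorphic curve in the class $E_{j}$. By positivity of intersections, each of its
irreducible components is either a fibre of $Z_{i}$ or disjoint from all the fibres of
$Z_{i}$. If one component were a fibre, connectedness would force the whole curve to be
a multiple of that fibre, contradicting $E_{j}^{2}=-1$. So the curve lies in $M_{0}$.
We obtain $e$ pairwise orthogonal classes of square $-1$ in $H_{2}(M_{0})$, and
therefore in $H_{2}(M)$. Thus $e\leq b^{-}(M)$.
\end{proof}

\section{Proof of the main result}\label{proof-section}

Part 1 of Theorem \ref{main-thm} is Proposition \ref{existence}. For part 2, note first
that $M_{h}$ with the reversed orientation has $\chi+\sigma=6-4h$, which is not
divisible by $4$. So every almost complex structure on $M_{h}$ induces the given
orientation.

\begin{lem}\label{constant}
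For $h\geq 2$, the manifold $M_{h}$ has no generalized complex structure of constant
type.
\end{lem}

\begin{proof}
In type $1$ the tangent bundle is a sum of two oriented plane bundles. Then both
orientations are almost complex, which is impossible.

In type $0$ the manifold is symplectic. By Lemma \ref{topology} i), its canonical class
has square $7-8h$, and that of a minimal model has square at most $9-8h<0$. By Liu's
theorem \cite{Liu}, a minimal symplectic four-manifold whose canonical class has
negative square is an $S^{2}$-bundle over a surface of genus at least $2$. The
fundamental group is then torsion-free, contrary to Lemma \ref{topology} iii).

In type $2$ the manifold is a complex surface with even first Betti number. It is then
K\"ahler \cite{Bu}, hence symplectic, and we are in the previous case.
\end{proof}

The branched cover bound of Rokhlin and Hsiang--Szczarba (Lemma \ref{branched}) applies
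only to divisible classes. The class of a torus in $M_{h}$ need not be divisible, but
in the cases that matter it becomes so in a finite cover.

\begin{lem}\label{tori}
If $D\subset M_{h}$ is a disjoint union of embedded tori, then $D^{2}\geq -9$.
\end{lem}

\begin{proof}
A map from a torus to $B$ has degree zero. So each component $D_{i}$ satisfies
$D_{i}\cdot F=0$, and its class is $\alpha_{i}F+\beta_{i}E$ for some integers
$\alpha_{i},\beta_{i}$. For $i\neq j$ we have $0=D_{i}\cdot D_{j}=-\beta_{i}\beta_{j}$.
Hence at most one component has non-zero square. We may therefore assume that $D$ is
connected, of class $\alpha F+\beta E$, and we must show that $|\beta|\leq 3$.

Suppose that $|\beta|\geq 2$ and let $p$ be a prime dividing $\beta$. Let $M'$ be as in
Lemma \ref{topology} ii), with $d=p$, and let $D'\subset M'$ be the preimage of $D$.
The generator of $H^{2}(B;\Z)$ pulls back to $p$ times a generator on the cover of $B$.
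So the pullback of $F$ to $M'$ is divisible by $p$, and so is the class of $D'$. The
surface $D'$ consists of at most $p$ tori, and $(D')^{2}=-p\beta^{2}$.

For $j=\lfloor p/2\rfloor$ we have $2j(p-j)/p^{2}\geq 4/9$. Lemma \ref{branched} gives
$$
-p+\tfrac{4}{9}\,p\beta^{2}\leq (p+2)+2p .
$$
Thus $\frac{4}{9}\beta^{2}\leq 4+2/p\leq 5$, which implies $|\beta|\leq 3$.
\end{proof}

Together with Lemma \ref{constant}, the following lemma proves part 2 of Theorem
\ref{main-thm}.

\begin{lem}
For $h\geq 3$, the manifold $M_{h}$ has no stable generalized complex structure.
\end{lem}

\begin{proof}
Suppose that there is one. By Lemma \ref{constant}, its type change locus $D$ is
non-empty. Step 2 in the proof of Proposition \ref{inequality} gives an almost complex
structure which induces the symplectic orientation, so this is the given orientation of
$M_{h}$. Proposition \ref{inequality} and Lemma \ref{tori} now yield
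$$
-2\leq 7-8h-D^{2}\leq 16-8h ,
$$
which is false for $h\geq 3$.
\end{proof}

\begin{rem}{\rm
In dimension four, a stable structure with self-crossings can be smoothed to a stable
structure on the same manifold \cite{CKW1}. So, for $h\geq 3$, the manifold $M_{h}$ has
no structure of this wider class either.}
\end{rem}

\subsection{Chern numbers and connected sums}\label{cor-section}

\begin{proof}[Proof of Corollary \ref{geography}]
Kodaira \cite{Ko} constructed projective surfaces of positive signature which are
smooth holomorphic fibrations, with base and fibre $G$ of genus at least $2$. Form the
symplectic sum $Z$ of $G\times T^{2}$ with $d$ copies of such a surface, along $d$
distinct fibres. Then $\chi(Z)>0$ and $\sigma(Z)\geq d$. A product of non-separating
curves in $G\times T^{2}$, chosen away from these fibres, is a Lagrangian torus in $Z$.
It is essential, since another such torus meets it transversally in one point. By
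\cite[Lemma 1.6]{Go} it becomes symplectic after a perturbation of the form.

Take $d$ so large that $\sigma(Z)-1\geq\sigma_{0}$ and that the integer
$$
h:=1+\tfrac{1}{4}\big(\chi(Z)+\sigma(Z)-\chi_{0}-\sigma_{0}\big)
$$
is at least $2$. Sum $Z$ with $X_{h}$ along this torus and the torus $T$ of Lemma
\ref{essential}. Both $\chi$ and $\sigma$ are additive under sums along tori, and
$\chi(X_{h})=5-4h$, $\sigma(X_{h})=-1$. So the sum has
$\chi+\sigma=\chi_{0}+\sigma_{0}$ and $\sigma=\sigma(Z)-1$. Now blow up
$\sigma(Z)-1-\sigma_{0}$ points and apply Lemmas \ref{operations} and \ref{gluing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
The case $\chi\geq 0$ is proved in \cite{CKW1,CKW2}. Suppose that $\chi=2+n+m-2l<0$.
Then $l\geq n+3$, so $l=2h+n-1$ for an integer $h\geq 2$.

Let $B$ have genus $h$. Let $X$ be the blow-up of $B\times\mathbb{CP}^{1}$ at one point
of $B\times\{0\}$ and one point of $B\times\{\infty\}$, both lying over a small disc
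away from the curves $a_{i},b_{i}$. Let $\Sigma$ be the union of the proper transforms
of the two sections. Each has genus $h$ and self-intersection $-1$. Put
$Y=B\times[0,1]$. The height function of the sphere gives
$$
B\times\mathbb{CP}^{1}=(Y\times S^{1})\cup(\partial Y\times D^{2})
=\partial(Y\times D^{2}).
$$
Consider the link in $Y$ formed by $n-1$ parallel copies of $a_{1}$ at height $1/6$,
the curves $a_{1},\ldots,a_{h}$ at height $1/3$, and the curves $b_{1},\ldots,b_{h}$ at
height $2/3$. Frame it by the level surfaces. Its product with $S^{1}$ is a union of
disjoint Lagrangian tori. Each is essential in $X\setminus\Sigma$, being detected by a
form $\beta\wedge d\arg u$, where $\beta$ is a closed $1$-form on $B$ which vanishes on
the small disc. By Proposition \ref{perturb} and Lemma \ref{operations} iii), there is
an admissible form on $\partial(Y'\times D^{2})\,\#\,2\CPb$, where $Y'$ is obtained
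from $Y$ by surgery on this framed link.

Surgery along curves in a level surface amounts to cutting along that surface,
attaching $2$-handles along the curves on both sides, and gluing back. The surgeries at
heights $1/3$ and $2/3$ therefore give two punctured handlebodies of genus $h$, joined
by a twice punctured $3$-sphere. The remaining curves form a $0$-framed unlink. So $Y'$
is the connected sum of two handlebodies of genus $h$ and $n-1$ copies of
$S^{1}\times S^{2}$. Equivalently, it is the boundary connected sum of $2h$ solid tori,
one copy of $S^{2}\times[0,1]$, and $n-1$ copies of the punctured $S^{1}\times S^{2}$.

The product of the punctured $S^{1}\times S^{2}$ with $D^{2}$ is a parallelisable
$5$-dimensional handlebody with one $1$-handle and one $2$-handle, attached along a
null-homotopic circle. Its boundary is thus $(S^{1}\times S^{3})\#(S^{2}\times S^{2})$.
Consequently
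$$
\partial(Y'\times D^{2})\,\#\,2\CPb\;\cong\;
n(S^{2}\times S^{2})\,\#\,l(S^{1}\times S^{3})\,\#\,2\CPb\;\cong\; Y_{n,n+2,l}.
$$
Blow up $m-n-2$ further points and apply Lemma \ref{gluing}.
\end{proof}

\appendix

\section{Appendix}

\subsection{Caps for symplectic torus bundles}

Capping by Lefschetz fibrations is due to Akbulut--Ozbagci \cite{AO} and Eliashberg
\cite{El}. The form below is built by the method of Thurston and Gompf
\cite[Theorem 10.2.18]{GS}.

\begin{lem}\label{caps}
Let $(M_{0},\omega)$ be a compact symplectic four-manifold, each of whose boundary
components is fibred over $S^{1}$ by symplectic tori. Then $(M_{0},\omega)$ embeds in a
closed symplectic manifold $\hat M=M_{0}\cup\bigcup_{i}Z_{i}$, with a tame almost
complex structure $J$, where each $Z_{i}$ is a Lefschetz fibration of genus one over a
disc with irreducible $J$-holomorphic fibres. Moreover, $b^{+}(Z_{i})\geq 2$ and the
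canonical class of $\hat M$ vanishes on $Z_{i}$.
\end{lem}

\begin{proof}
Let $Y$ be a boundary component, with fibres oriented by $\omega$. The standard
positive Dehn twists $t_{1},t_{2}$ generate $\mathrm{SL}(2,\Z)$ and satisfy
$(t_{1}t_{2})^{6}=1$. So every element is a positive word in $t_{1},t_{2}$ which begins
with $(t_{1}t_{2})^{12}$. We obtain a Lefschetz fibration $\pi:Z\to D^{2}$ with
irreducible fibres and with boundary the torus bundle $-Y$. It is simply connected. It
contains the complement of a neighbourhood of a fibre in an elliptic K3 surface, so
$b^{+}(Z)\geq 2$.

Glue $Z$ to $M_{0}$ and extend $\omega$ to a collar of $Y$ in $Z$ on which the fibres
are still symplectic. Choose $J$ on $Z$ such that $\pi$ is holomorphic, $J$ is standard
near the critical points, and $J$ is compatible with $\omega$ on the collar. The last
condition is met by letting $J$ preserve the tangent planes of the fibres and their
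$\omega$-orthogonal complements. Since $H^{3}(Z,Y)\cong H_{1}(Z)=0$, there is a closed
$2$-form $\zeta$ on $Z$ equal to $\omega$ near $Y$.

Every fibre has a neighbourhood $\pi^{-1}(U_{a})$ with a closed $2$-form which tames
$J$ on $\ker d\pi$ \cite[proof of Theorem 10.2.18]{GS}. The second cohomology of this
neighbourhood is $\R$, so after rescaling the form is $\zeta+d\alpha_{a}$. Cover
$D^{2}$ by finitely many such sets $U_{a}$, with closures in the open disc, and by a
collar $U_{0}$ of $\partial D^{2}$ over which $\zeta=\omega$. Put $\alpha_{0}=0$, and
let $(\rho_{a})$ be a subordinate partition of unity. Then
$$
\eta=\zeta+d\sum_{a}(\rho_{a}\circ\pi)\,\alpha_{a}
$$
tames $J$ on $\ker d\pi$ and equals $\omega$ over a smaller open collar $U_{0}'$. Let
$\nu\geq 0$ be a $2$-form on $D^{2}$ which vanishes near the boundary and is positive
outside $U_{0}'$. For a large constant $C$, the closed form $\eta+C\pi^{*}\nu$ tames
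$J$ and equals $\omega$ near $Y$. Do this for every boundary component, and extend $J$
to a tame structure on $\hat M$.

Away from the critical points, $(TZ,J)\cong\ker d\pi\oplus\pi^{*}TD^{2}$. So the
canonical class of $Z$ depends only on the oriented fibration. Our word can be
completed to a positive factorisation of the identity. By Moishezon's classification
(see \cite[Chapter 8]{GS}), $Z$ is then the part over a disc of an elliptic surface
$E(k)$. The canonical class of $E(k)$ is a multiple of the fibre, so it vanishes on
$Z$.
\end{proof}

\subsection{Cyclic branched covers}

The following is a version, for disconnected surfaces and arbitrary fundamental group,
of the inequality of Rokhlin \cite{Ro} and Hsiang--Szczarba \cite{HS}.

\begin{lem}\label{branched}
Let $D$ be a surface in a four-manifold $M$, whose class is divisible by a prime $p$.
Then, for $0<j<p$,
$$
\Big|\,\sigma(M)-\frac{2j(p-j)}{p^{2}}\,D^{2}\,\Big|\;\leq\;
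\dim H_{2}(M;\mathbb{F}_{p})+b_{1}(D).
$$
\end{lem}

\begin{proof}
Let $M_{0}$ be the exterior of $D$. By divisibility there is a homomorphism
$H_{1}(M_{0};\Z)\to\Z_{p}$ which sends every oriented meridian to $1$. Let
$\tilde M\to M$ be the associated cyclic branched cover, and put
$\xi=e^{2\pi\sqrt{-1}j/p}$. By the $G$-signature theorem, the number inside the
absolute value is the signature of the intersection form on the $\xi$-eigenspace of
$H_{2}(\tilde M;\C)$; see \cite{Ro} and \cite[Lemma 2.1]{CaGo}. It remains to bound the
dimension of this eigenspace.

The deck group acts trivially on the homology of a tubular neighbourhood of the branch
locus and of its boundary. So the eigenspace is the second homology of $M_{0}$ with
coefficients in $\C$ twisted by $\xi$. The twisted cellular chain complex is defined
over $\Z[\xi]$. Its reduction modulo the prime ideal $(1-\xi)$ is the ordinary chain
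complex of $M_{0}$ over $\mathbb{F}_{p}$. Ranks of matrices do not increase under
reduction, so the eigenspace has dimension at most $\dim H_{2}(M_{0};\mathbb{F}_{p})$.
Finally, the Thom isomorphism and the homology sequence of $(M,M_{0})$ give an exact
sequence
$$
H_{1}(D;\mathbb{F}_{p})\longrightarrow H_{2}(M_{0};\mathbb{F}_{p})\longrightarrow
H_{2}(M;\mathbb{F}_{p}),
$$
and the bound follows.
\end{proof}

\end{document}
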